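\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NS}{NS}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{\bf On curves of low degree on Fermat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the Fermat surface of degree $n$, we show that every irreducible curve of degree at most $2n-C_0$, with $C_0$ an absolute constant, is a plane curve or an Aoki--Shioda curve. This determines the least degree of a curve other than a line for all large $n$ and for all $n$ prime to $6$, and replaces Salberger's lower bound $(n+1)/3$ by the exact value $n-3$ or $n-2$.
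\end{abstract}

\noindent\textbf{\textit{Keywords:}} Fermat surfaces, space curves, N\'eron--Severi group, Wronskians, Fourier coefficients of positive measures

\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 14J25, 14H50, 14C22, 11D41

\section{Introduction}

The Fermat surface
\[
X_n:=\{x_0^n+x_1^n+x_2^n+x_3^n=0\}\subset\PP^3(\CC)
\]
contains $3n^2$ lines, along which the four terms cancel in pairs. Its other curves are the nontrivial solutions of $f^n+g^n+h^n=1$ in algebraic functions. Cartan's Wronskian method~\cite{Cartan,Green} shows that none of them is rational or elliptic when $n\geq 9$; see~\cite{GH} for a survey.

In Diophantine questions the degree of these curves matters as well. For $n\geq5$, denote by $\delta(n)$ the least degree of an irreducible curve on $X_n$ which is not a line. In his work on counting rational points, Salberger~\cite{Salberger} proved that
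\begin{equation}\label{salberger}
\delta(n)\,\geq\,\frac{n+1}{3},
\end{equation}
and Marmon~\cite{Marmon} gave an analog for Fermat threefolds. To our knowledge, \eqref{salberger} is the best general bound in the literature, and the value of $\delta(n)$ has remained open even asymptotically.

The classes of the curves are much better understood. Shioda~\cite{Shioda82} and Aoki~\cite{Aoki} determined the Hodge classes of $X_n$. When $\gcd(n,6)=1$ they are spanned by the lines. Otherwise more curves are needed, and Aoki and Shioda~\cite{AS} found, among others, the following two, both of degree $n$:
\begin{align}
&x_0^m+x_1^m+\sqrt{-1}\,x_2^m=0,&& x_3^2=2^{1/m}x_0x_1 &&(n=2m),\label{AS2}\\
&x_0^m+x_1^m+x_2^m=0,&& x_3^3=(-3)^{1/m}x_0x_1x_2 &&(n=3m).\label{AS3}
\end{align}
By an {\sl Aoki--Shioda curve} we shall mean a curve obtained from~\eqref{AS2} or~\eqref{AS3} by permuting the coordinates and multiplying them by $n$-th roots of unity.

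A list of generators does not tell which classes contain irreducible curves. We answer this question in low degree.

\begin{thm}\label{least degree}
There is an integer $n_0$ with the following property. If $n\geq5$ is prime to $6$, or if $n\geq n_0$, then
\[
\delta(n)=
\begin{cases}
n-3&\text{for odd }n,\\
n-2&\text{for even }n.
\end{cases}
\]
Moreover, $\delta(n)\geq(2n-4)/3$ for every $n\geq9$.
\end{thm}

For large $n$, this is part of a classification that extends about twice as far.

\begin{mainthm}
There is an absolute constant $C_0$ such that, for every $n\geq5$, every irreducible curve $D\subset X_n$ of degree
\[
d\,\leq\,2n-C_0
\]
either lies in a plane or is an Aoki--Shioda curve. For $n$ prime to $6$ one can take $C_0=24$.
\end{mainthm}

The term $2n$ is optimal, because a general quadric cuts out an irreducible curve of degree $2n$. The plane curves are listed in Proposition~\ref{plane curves}. In particular, for large $n$ the degrees up to $2n-C_0$ that occur on $X_n$ are exactly
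\[
1,\ n-3,\ n-1,\ n\quad(n\text{ odd}),\qquad\qquad 1,\ n-2,\ n-1,\ n\quad(n\text{ even}).
\]

Section~\ref{preliminaries} collects the tools. In Section~\ref{proof} we expand the class of $D$ in characters of the diagonal automorphism group, and so obtain a positive measure on a three-dimensional torus. By Hodge theory this measure avoids a fixed open set. Since $D$ meets its distinct translates nonnegatively, the Fourier coefficients are bounded from above. Playing a support condition against a sign condition on the Fourier transform is the idea of Delsarte's method in coding theory~\cite{Delsarte}. Here it forces $D$ to have many symmetries, and the symmetric curves are then found by a Wronskian computation and a theorem of Beukers and Smyth~\cite{BS}. Theorem~\ref{least degree} is deduced in Section~\ref{applications}.

Our results have two limitations. When $\gcd(n,6)>1$, the constants $C_0$ and $n_0$ come from a compactness argument, so $\delta(n)$ stays undetermined for a finite set of exponents that we do not specify. Also, the method controls the arithmetic genus and not the geometric one. For the question whether $X_7$ contains rational or elliptic curves other than lines (cf.~\cite{GH}), it gives only a lower bound on their degree (Corollary~\ref{septic}).

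\section{Preliminaries}\label{preliminaries}

\subsection{Curves on the Fermat surface}

Throughout, $n\geq5$, and a {\sl curve} is reduced and irreducible. It is {\sl nonplanar} if no plane contains it. The hyperplane class $H$ of $X_n$ satisfies $H^2=n$ and $K_{X_n}=(n-4)H$. Hence a curve $D$ of degree $d$ has
\begin{equation}\label{adjunction}
D^2=2p_a(D)-2-(n-4)d.
\end{equation}
If $D$ is nonplanar, then $p_a(D)\leq(d-2)^2/4$ by Castelnuovo's bound (see~\cite{Harris}), and therefore
\begin{equation}\label{castelnuovo}
-D^2\,\geq\,\tfrac12\,d\,(2n-4-d).
\end{equation}

The lines of $X_n$ form three families (see~\cite{SSL}). For $\{j,k,l\}=\{1,2,3\}$, the $j$-th family consists of the lines
\[
x_0=\eta\,x_j,\qquad x_k=\eta'x_l\qquad\qquad(\eta^n=\eta'^{\,n}=-1).
\]

\begin{rem}\label{short planes}
A plane $x_i=\lambda x_j$, with $i\neq j$ and $\lambda\in\CC$, meets $X_n$ in a smooth curve or in $n$ lines. Thus, on a curve of degree $1<d<n$, no coordinate vanishes identically and no ratio $x_i/x_j$ is constant. The same holds on any nonplanar curve.
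\end{rem}

\subsection{Characters and Hodge types}

Set
\[
M:=\ZZ^4/\ZZ(1,1,1,1),\qquad \TT:=\{\theta\in(\RR/\ZZ)^4:\ \theta_0+\dots+\theta_3=0\}.
\]
Then $M$ is the character group of the torus $\TT$, through $\theta\mapsto e^{2\pi i\,k\cdot\theta}$. With $\zeta=e^{2\pi i/n}$, every $k\in M$ defines an automorphism
\[
\sigma_k:\ (x_0:\dots:x_3)\longmapsto(\zeta^{k_0}x_0:\dots:\zeta^{k_3}x_3)
\]
of $X_n$. These form a group $G\cong M/nM$, which acts freely where $x_0x_1x_2x_3\neq0$. The characters of $G$ are the $n$-torsion points of $\TT$. Let $\Omega\subset\TT$ be the image of the open simplex
\[
\{\theta\in\RR^4:\ \theta_i>0,\ \ \theta_0+\dots+\theta_3=1\}.
\]
It is open and does not depend on $n$. We need two known facts.

\begin{thm}\label{hodge}
\begin{itemize}
\item[i)] {\rm(see~\cite{Shioda79})} Every character of $G$ occurs at most once in the primitive cohomology $H^2_{\rm prim}(X_n,\CC)$. The characters of $H^{2,0}\oplus H^{0,2}$ are the $n$-torsion points of $\Omega\cup(-\Omega)$.
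\item[ii)] {\rm(\cite{Shioda82,Aoki}; see also~\cite{SSL})} If $\gcd(n,6)=1$, then $\NS(X_n)\otimes\mathbb{Q}$ is spanned by the classes of the lines.
\end{itemize}
\end{thm}

\subsection{Cartan's Wronskian}

Let $s_1,s_2,s_3$ be linearly independent sections of a line bundle $L$ on a compact Riemann surface with canonical bundle $K$. Their Wronskian $W$ is a nonzero section of $L^{3}\otimes K^{3}$. At every point,
\begin{equation}\label{wronskian orders}
\ord W\geq\sum_{i=1}^3(\ord s_i-2)^+,\qquad\qquad \ord W\geq\sum_{i=1}^3\ord s_i-3,
\end{equation}
and the second inequality is strict unless the three orders are distinct. If four sections add up to zero, then the Wronskians of any three of them agree up to sign. We recall the following standard consequence.

\begin{lem}\label{cartan}
A curve $D\subset X_n$ of degree $1<d<n$ and geometric genus $g$ satisfies
\[
(n-8)\,d\,\leq\,3\,(2g-2).
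\]
Hence $d\geq(n+1)/3$, and $d\geq(2n-4)/3$ if $D$ is nonplanar.
\end{lem}

\begin{proof}
By Remark~\ref{short planes}, a nontrivial linear relation among $x_0^n,x_1^n,x_2^n$ on $D$ would involve all three of them. Then $D$ would project onto a smooth plane curve of degree $n>d$, which is impossible. So their Wronskian $W$ on the normalization of $D$ is nonzero. At a given point, compute $W$ by omitting a coordinate that does not vanish there. Then~\eqref{wronskian orders} gives $\ord W\geq(n-2)\sum_{i=0}^3\ord x_i$. Summing over all points, we get
\[
3nd+3(2g-2)\,\geq\,4(n-2)d.
\]
The last two assertions follow from $2g-2\leq d(d-3)$ and from $2g-2\leq d^2/2-2d$, respectively.
\end{proof}

\subsection{Torsion points on curves}

\begin{thm}[Beukers--Smyth~\cite{BS}]\label{beukers}
Let $P\in\CC[y^{\pm1},z^{\pm1}]$ be irreducible and not a binomial, and let $V$ be the area of its Newton polygon. Then $P$ has at most $22\,V$ zeros both of whose coordinates are roots of unity.
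\end{thm}

\section{Proof of the Main Theorem}\label{proof}

\subsection{Notation and conventions}

For a nonzero $w\in\ZZ^4$ with $w_0+\dots+w_3=0$, write $x^w:=x_0^{w_0}\cdots x_3^{w_3}$ and $s(w):=\sum_i w_i^+$.

\begin{defi}
A nonplanar curve is {\sl binomial} if some such function $x^w$ is constant on it. An element of $M$ is {\sl elementary} if it is represented by a permutation of $(1,0,0,0)$ or of $(1,1,0,0)$.
\end{defi}

Let $D\subset X_n$ be a curve of degree $d$, and put $\xi:=[D]-\frac dnH$. By the Hodge index theorem, the negative of the intersection form is a $G$-invariant scalar product on $H^{\perp}\subset\NS(X_n)\otimes\RR$. Extend it to a Hermitian product, decompose $\xi=\sum_\theta\xi_\theta$ into eigenvectors of $G$, and define a positive measure on $\TT$ by
\[
\mu_D:=\sum_\theta\|\xi_\theta\|^2\,\delta_\theta .
\]
As $\xi$ is real, $\mu_D$ is symmetric under $\theta\mapsto-\theta$. Each $\xi_\theta$ has type $(1,1)$, so Theorem~\ref{hodge}~i) gives
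\begin{equation}\label{support}
\mu_D(\Omega)=0.
\end{equation}
The Fourier coefficients of $\mu_D$ are
\begin{equation}\label{fourier}
\widehat{\mu}_D(k)=-\,\xi\cdot\sigma_k\xi=\frac{d^2}{n}-D\cdot\sigma_kD\qquad\qquad(k\in M).
\end{equation}
Two distinct curves have a nonnegative intersection number. Therefore
\begin{equation}\label{sign}
\widehat{\mu}_D(k)=\mu_D(\TT)=\frac{d^2}{n}-D^2\ \ \text{if }\sigma_kD=D,\qquad
\widehat{\mu}_D(k)\leq\frac{d^2}{n}\ \ \text{if }\sigma_kD\neq D.
\end{equation}

\subsection{A self-intersection estimate}

For $j=1,2,3$, let $G_j\subset G$ be the cyclic group of order $n$ that multiplies $x_0$ and $x_j$ by a common $n$-th root of unity. It is generated by $\sigma_k$ for an elementary $k$.

\begin{pro}\label{self intersection}
Assume that $\gcd(n,6)=1$. Let $D\subset X_n$ be a curve of degree $d$, and let $t_j$ be the order of its stabilizer in $G_j$. Then
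\[
(n-t_1-t_2-t_3)\,D^2\,\geq\,-2d^2 .
\]
\end{pro}

\begin{proof}
Every line of the $j$-th family is invariant under $G_j$. By Theorem~\ref{hodge}~ii), each character occurring in $\NS(X_n)\otimes\CC$ is therefore trivial on some $G_j$. So $\mu_D$ is carried by the union of the three sets $G_j^\perp$ of characters trivial on $G_j$. Averaging~\eqref{fourier} over $G_j$, we find
\[
\mu_D(G_j^{\perp})=\frac{d^2}{n}-\frac1n\sum_{\sigma\in G_j}D\cdot\sigma D\ \leq\ \frac{d^2}{n}-\frac{t_j}{n}\,D^2 .
\]
Adding the three inequalities gives
\[
\frac{d^2}{n}-D^2\ \leq\ \frac{3d^2}{n}-\frac{t_1+t_2+t_3}{n}\,D^2,
\]
which is the assertion.
\end{proof}

\subsection{Measures with nonpositive Fourier coefficients}

For general $n$ we shall use only~\eqref{support}, by way of the next statement.

\begin{pro}\label{measure}
Let $\Lambda\subset M$ be a subgroup of rank at most $1$. Suppose that there is a symmetric probability measure $\mu$ on $\TT$ such that
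\[
\mu(\Omega)=0,\qquad \widehat\mu=1\ \text{ on }\Lambda,\qquad \widehat\mu\leq0\ \text{ on }M\setminus\Lambda .
\]
Then $\Lambda$ is generated by an elementary element.
\end{pro}

\begin{proof}
Since $\widehat\mu=1$ on $\Lambda$, the measure is carried by the annihilator $\TT_\Lambda\subset\TT$ of $\Lambda$. This is a compact group with character group $M/\Lambda$. For $0\neq\kappa\in M/\Lambda$, set $c_\kappa:=-\widehat\mu(\kappa)\geq0$. Every nonempty finite set $F\subset M/\Lambda$ satisfies
\[
0\ \leq\ \frac1{|F|}\int\Big|\sum_{\kappa\in F}e^{2\pi i\,\kappa\cdot\theta}\Big|^2d\mu(\theta)
\ =\ 1-\sum_{\kappa\neq0}\frac{|F\cap(F+\kappa)|}{|F|}\,c_\kappa .
\]
Let $F$ be the product of the torsion subgroup with larger and larger cubes in a free complement. Each fraction then tends to $1$, so $\sum c_\kappa\leq1$ by Fatou's lemma. Consequently $\mu$ has the continuous density
\[
\rho(\theta)=1-\sum_{\kappa\neq0}c_\kappa\cos(2\pi\,\kappa\cdot\theta)
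\]
with respect to the Haar probability measure of $\TT_\Lambda$.

Let $T_0$ be the identity component of $\TT_\Lambda$. We claim:
\begin{equation}\label{claim}
\text{if a component $T'$ of $\TT_\Lambda$ meets $\Omega$, then $\rho\equiv0$ on $T'\cup T_0$.}
\end{equation}
Indeed, $\rho$ vanishes on the nonempty open subset $T'\cap\Omega$ of $T'$. This forces $\sum c_\kappa=1$, and it forces every character $\kappa$ with $c_\kappa>0$ to equal $1$ on $T'\cap\Omega$. Such a character is trivial on a neighborhood of $0$ in $T_0$. Hence it equals $1$ on $T_0$ and on the coset $T'$, and~\eqref{claim} follows.

If $\Lambda=0$, then $\TT_\Lambda=\TT$ is connected, and~\eqref{claim} gives $\rho\equiv0$, which is absurd. So $\Lambda=\ZZ\,rk$ with $k\in M$ primitive and $r\geq1$. The components of $\TT_\Lambda$ are
\[
T_j=\{\theta\in\TT:\ k\cdot\theta\equiv j/r \bmod 1\}\qquad\qquad(0\leq j<r).
\]
Represent $k$ by a vector whose smallest entry is $0$, and let $h\geq1$ be its largest entry. On the open simplex, $k\cdot\theta$ takes every value in $(0,h)$. Thus $T_j$ meets $\Omega$ for every $j\neq0$, and $T_0$ meets $\Omega$ if $h\geq2$. If $r\geq2$ or $h\geq2$, then~\eqref{claim} again gives $\rho\equiv0$. Therefore $r=h=1$, and $k$ or $-k$ is elementary.
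\end{proof}

\subsection{Binomial curves}

\begin{pro}\label{binomial}
A binomial curve $D\subset X_n$ of degree $d<2n$ is an Aoki--Shioda curve.
\end{pro}

\begin{proof}
Let $\pi:\PP^3\to\PP^3$ be given by $u_i=x_i^n$. The curve $\Gamma:=\pi(D)$ lies in the plane $\sum u_i=0$; let $e$ be its degree. Denote by $D^\circ$ and $\Gamma^\circ$ the normalizations of the parts of $D$ and $\Gamma$ outside the coordinate planes. Then $D^\circ\to\Gamma^\circ$ is a finite unramified covering of degree $nd/e$.

Since $D$ is nonplanar, the four units $u_i/u_0$ on $\Gamma^\circ$ are pairwise nonproportional, and their sum is zero. On $\CC$ and on $\CC^*$, pairwise nonproportional units are linearly independent. Hence the Euler characteristic satisfies $\chi(\Gamma^\circ)\leq-1$.

\smallskip\noindent
{\sl Step 1: $\Gamma^\circ$ is a thrice punctured sphere.}
Let $x^w=c$ on $D$. As $D$ is irreducible, we may take $w$ primitive. Then $x^w=c$ defines a translate of a two-dimensional subtorus, whose closure $S\subset\PP^3$ is an irreducible surface of degree $s:=s(w)\geq2$. Likewise $\Gamma$ lies in a plane section of the irreducible surface $u^w=c^n$. So $e\leq s$.

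Choose a smooth projective toric compactification $\widetilde S$ of this translate with a birational morphism to $S$. Let $B$ be its boundary, so that $K_{\widetilde S}=-B$. Let $L$ be the pullback of $\mathcal{O}(1)$, and let $\widetilde D$ be the strict transform of $D$. The curve $D^\circ$ has at most $B\cdot\widetilde D$ punctures. By adjunction and the Hodge index theorem,
\[
-\frac{nd}{e}\,\chi(\Gamma^\circ)=-\chi(D^\circ)\ \leq\ 2p_a(\widetilde D)-2+B\cdot\widetilde D\ =\ \widetilde D^2\ \leq\ \frac{(L\cdot\widetilde D)^2}{L^2}=\frac{d^2}{s}.
\]
Thus $-\chi(\Gamma^\circ)\leq d/n<2$, and $\chi(\Gamma^\circ)=-1$. A once punctured elliptic curve has only constant units, so $\Gamma^\circ$ is $\PP^1$ minus three points.

Let the punctures be the zeros of binary linear forms $\alpha,\beta,\gamma$ with $\alpha+\beta+\gamma=0$. Up to nonzero constants, $u_0,\dots,u_3$ are four distinct monomials of degree $e$ in $\alpha,\beta,\gamma$ without a common factor. In particular $e\geq2$. Inside the lattice $E\cong\ZZ^2$ of Laurent monomials of degree $0$, let $\Delta$ be the subgroup generated by their ratios. By Kummer theory, the covering $D^\circ\to\Gamma^\circ$ has degree $[\Delta+nE:nE]$. Hence
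\begin{equation}\label{kummer}
d=\frac{ne}{[E:\Delta+nE]} .
\end{equation}

\smallskip\noindent
{\sl Step 2: $e\leq3$.}
This is a special case of the Brownawell--Masser--Voloch inequality~\cite{BM,Voloch}, but we need its equality case. Since $\Gamma$ is not a line, the Wronskian $W$ of any three of the $u_i$ is a nonzero form of degree $3e-6$. At each puncture the smallest order is attained twice, so the four orders are $0,0,r,r'$, and $\ord W\geq r+r'-3$ by~\eqref{wronskian orders}. The sums $r+r'$ at the three punctures add up to $4e$. Therefore $3e-6\geq4e-9$, that is, $e\leq3$. If $e=3$, then $0,r,r'$ are distinct at each puncture.

\smallskip\noindent
{\sl Step 3: the monomials.}
Each of $\alpha,\beta,\gamma$ is absent from at least two of the four monomials. So at least two of them are pure powers.

Let $e=2$. If two mixed monomials occur, say $\alpha\beta$ and $\alpha\gamma$, then together with any one square they give $\Delta=E$. Then $d=2n$ by~\eqref{kummer}, which is excluded. So three squares occur, and up to permutation
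\begin{equation}\label{conic}
(u_0:u_1:u_2:u_3)=(\alpha^2:\beta^2:-\gamma^2:2\alpha\beta).
\end{equation}
Here $[E:\Delta]=2$. By~\eqref{kummer}, $n$ is even and $d=n$.

Let $e=3$. Now each variable is absent from exactly two monomials, and has different exponents in the other two. Up to permutation, the monomials are either $\alpha^3,\beta^3,\alpha^2\gamma,\beta\gamma^2$ or $\alpha^3,\beta^3,\gamma^3,\alpha\beta\gamma$. The first list admits no relation with nonzero coefficients: after substituting $\gamma=-\alpha-\beta$, the term $\alpha\beta^2$ appears only in $\beta\gamma^2$. So
\begin{equation}\label{cubic}
(u_0:u_1:u_2:u_3)=(\alpha^3:\beta^3:\gamma^3:-3\alpha\beta\gamma).
\end{equation}
Here $[E:\Delta]=3$. By~\eqref{kummer}, $3$ divides $n$ and $d=n$.

The group $G$ permutes the components of $\pi^{-1}(\Gamma)$ transitively, so they all have degree $n$. The complete intersections~\eqref{AS2} and~\eqref{AS3} have degree $n$ and lie over~\eqref{conic} and~\eqref{cubic}, respectively. Each is therefore one of these components, and $D$ is a translate of it.
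\end{proof}

\subsection{Curves with an elementary symmetry}

\begin{pro}\label{elementary}
Let $D\subset X_n$ be a curve of degree $d>1$ with $\sigma_kD=D$ for an elementary $k$. Then $d\geq n$. If $D$ is nonplanar and not binomial, then $d\geq2n-22$.
\end{pro}

\begin{proof}
We may assume that $k=(1,0,0,0)$ or $k=(1,1,0,0)$. If $d<n$, then by Remark~\ref{short planes} the function $x_2/x_3$ is nonconstant on $D$, and a general orbit of $\sigma_k$ on $D$ has $n$ points. But $x_2/x_3$ is invariant and has degree at most $d$. This contradiction shows that $d\geq n$.

Now let $D$ be nonplanar and not binomial. If $k=(1,0,0,0)$, then the projection from $(1:0:0:0)\notin X_n$ maps $D$ with degree $n$ onto a plane curve which is not a line. So $d\geq2n$.

Let $k=(1,1,0,0)$ and $d<2n$. The invariant map $(x_0/x_1,\,x_2/x_3)$ sends $D$ onto a curve $Y\subset\PP^1\times\PP^1$ with degree at least $n$. Both of its components are nonconstant of degree less than $2n$, so $Y$ is the graph of a M\"obius transformation. Hence $D$ lies on a smooth quadric with a parametrization
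\[
\big(\lambda\,\ell_0(y):\lambda\,\ell_1(y):\lambda'\ell_2(y):\lambda'\ell_3(y)\big),\qquad y\in Y\cong\PP^1,\quad(\lambda:\lambda')\in\PP^1,
\]
where $\ell_0,\ell_1$ and $\ell_2,\ell_3$ are two bases of linear forms. On this quadric, $X_n$ has the equation
\[
\lambda^nP(y)+\lambda'^{\,n}Q(y)=0,\qquad P:=\ell_0^n+\ell_1^n,\quad Q:=\ell_2^n+\ell_3^n .
\]
The forms $P$ and $Q$ are squarefree. Let $\tau$ be the number of their common roots. Dividing the equation by $\gcd(P,Q)$ leaves a divisor of degree $2n-\tau$, which has degree $n$ over $Y$ and contains no fiber over $Y$. It must equal $D$, so $d=2n-\tau$.

A common root is a point of $Y$ whose two coordinates are $n$-th roots of $-1$. The equation of $Y$ is irreducible, and it is not a binomial because $D$ is not binomial. Its Newton polygon lies in the unit square. Theorem~\ref{beukers} gives $\tau\leq22$.
\end{proof}

\subsection{End of the proof of the Main Theorem}

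Call a curve {\sl exceptional} if it is nonplanar, is not an Aoki--Shioda curve, and has degree $d\leq2n-24$. By Propositions~\ref{binomial} and~\ref{elementary}, an exceptional curve is not binomial, and it is not invariant under $\sigma_k$ for any elementary $k$.

First let $\gcd(n,6)=1$, and suppose that $D$ is exceptional. Each $t_j$ in Proposition~\ref{self intersection} is a proper divisor of $n$, so $t_j\leq n/5$. Also $-D^2\geq10\,d$ by~\eqref{castelnuovo}. The proposition gives $\frac{2n}{5}\cdot10\,d\leq2d^2$, that is, $d\geq2n$. This contradiction proves the assertion with $C_0=24$.

For the general case, suppose that no constant $C_0$ works. Then there are exceptional curves $D_\nu\subset X_{n_\nu}$, of degrees $d_\nu$, with $2n_\nu-d_\nu\to\infty$. In particular $n_\nu\to\infty$. Let $q_\nu$ be the total mass of $\mu_{D_\nu}$. By~\eqref{sign} and~\eqref{castelnuovo} we have $q_\nu\geq\frac12d_\nu(2n_\nu-4-d_\nu)$, so that
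\begin{equation}\label{small}
\frac{d_\nu^2}{n_\nu\,q_\nu}\ \leq\ \frac{4}{2n_\nu-4-d_\nu}\ \longrightarrow\ 0 .
\end{equation}

After passing to a subsequence, the measures $\mu_{D_\nu}/q_\nu$ converge weakly to a symmetric probability measure $\mu$ on $\TT$. Since $M$ is countable, we may also assume that for each $k\in M$ the equality $\sigma_kD_\nu=D_\nu$ either holds for all large $\nu$ or fails for all large $\nu$. The elements for which it holds form a subgroup $\Lambda\subset M$.

As $\Omega$ is open, \eqref{support} gives $\mu(\Omega)=0$. By~\eqref{sign} and~\eqref{small}, we have $\widehat\mu=1$ on $\Lambda$ and $\widehat\mu\leq0$ off $\Lambda$. The group $\Lambda$ contains no elementary element. So Proposition~\ref{measure} shows that it has rank at least $2$.

Fix independent $k,k'\in\Lambda$, and let $c$ be the index of $\ZZ k+\ZZ k'$ in its saturation in $M$. Fix also a nonzero $w\in\ZZ^4$ with
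\[
w_0+\dots+w_3=k\cdot w=k'\cdot w=0 .
\]
For large $\nu$, the automorphisms $\sigma_k$ and $\sigma_{k'}$ preserve $D_\nu$. They generate a group of order at least $n_\nu^2/c$, which acts freely on a dense open subset of $D_\nu$ and fixes $x^w$. The function $x^w$ is nonconstant on $D_\nu$, because $D_\nu$ is not binomial, and its degree is at most $s(w)\,d_\nu$. Therefore
\[
n_\nu^2/c\ \leq\ s(w)\,d_\nu\ <\ 2\,s(w)\,n_\nu .
\]
This is false for large $\nu$, and the Main Theorem is proved.\qed

\section{Some applications}\label{applications}

\subsection{Plane sections}

To turn the Main Theorem into a list of degrees, we must factor the plane sections. Let $\Pi=\{\sum a_ix_i=0\}$.

\begin{lem}\label{sections}
If exactly one $a_i$ vanishes, then $\Pi\cap X_n$ is reduced and irreducible. If no $a_i$ vanishes, then the following hold.
\begin{itemize}
\item[i)] All singular points of $\Pi\cap X_n$ are ordinary nodes.
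\item[ii)] If $\Pi$ contains no line of the first family, there are at most $2n-2$ nodes. If it contains such a line $L$, there are at most $2n-4$ nodes outside $L$.
\item[iii)] The number of lines of $X_n$ in $\Pi$ is $0$, $1$ or $3$ for odd $n$, and $0$, $1$ or $2$ for even $n$. All these values occur. The planes with three lines are the $n^3$ translates of $\sum x_i=0$ under $G$.
\end{itemize}
\end{lem}

\begin{proof}
We use the following fact twice. For nonzero $b,b',b''\in\CC$, the equation $b+b'\epsilon'+b''\epsilon''=0$ has at most two solutions with $|\epsilon'|=|\epsilon''|=1$, because two circles with different centers meet at most twice. Choose $c_i$ with $c_i^{n-1}=a_i$, and put $b_i:=c_i^n$.

Suppose that only $a_3$ vanishes. The section is $x_3^n+P=0$, where the binary form $P$ is the restriction of $x_0^n+x_1^n+x_2^n$ to the line $a_0x_0+a_1x_1+a_2x_2=0$. A multiple root of $P$ is a point $(c_0:c_1\epsilon_1:c_2\epsilon_2)$ with $\epsilon_i^{n-1}=1$ and $b_0+b_1\epsilon_1+b_2\epsilon_2=0$. There are at most two of these. They are double roots, since the flexes of the Fermat curve lie on the coordinate lines. As $n\geq5$, the form $P$ has a simple root, and Eisenstein's criterion applies.

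Now let all $a_i$ be nonzero. The singular points of the section are the points
\begin{equation}\label{nodes}
x_i=c_i\epsilon_i,\qquad \epsilon_0=1,\qquad\epsilon_i^{n-1}=1,\qquad\sum_{i=0}^3b_i\epsilon_i=0 ,
\end{equation}
and there $x_i^n=b_i\epsilon_i$. The Hessian of $X_n$ is a constant times $(x_0x_1x_2x_3)^{n-2}$, so it does not vanish at these points. This gives i).

The plane contains a line of the first family if and only if
\[
a_0^n+(-a_1)^n=a_2^n+(-a_3)^n=0,
\]
and that line is then unique. The conditions for the other two families are analogous. For odd $n$, any two of the three conditions say that all $a_i^n$ are equal, and then the third holds too. For even $n$, any two are compatible, but all three would give $a_1^n=-a_0^n=a_2^n=-a_1^n$. This proves iii).

Each $\epsilon_1$ with $b_0+b_1\epsilon_1\neq0$ contributes at most two nodes. A node with $b_0+b_1\epsilon_1=0$ lies on a line of the first family, and this line is contained in the tangent plane $\Pi$. If $\Pi$ contains no such line, there are thus at most $2(n-1)$ nodes. If it contains one, say $L$, then $L$ meets the rest of the section, so some $\epsilon_1$ satisfies $b_0+b_1\epsilon_1=0$. The nodes outside $L$ come from the other $n-2$ values of $\epsilon_1$. This proves ii).
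\end{proof}

\begin{pro}\label{plane curves}
Let $n\geq9$. Every plane section of $X_n$ is either a union of $n$ lines, or the union of at most three lines and one further curve. The degrees of the plane curves on $X_n$ are exactly $1,n-3,n-1,n$ for odd $n$, and $1,n-2,n-1,n$ for even $n$.
\end{pro}

\begin{proof}
Let $D\subset\Pi\cap X_n$ have degree $1<d<n$. By Remark~\ref{short planes} and Lemma~\ref{sections}, no $a_i$ vanishes and the section is nodal. By Lemma~\ref{cartan}, $d\geq4$.

Suppose that $d\leq n-4$. If $\Pi$ contains no line of the first family, then $D$ meets the other components in $d(n-d)\geq4n-16>2n-2$ nodes. If $\Pi$ contains such a line $L$, then $D$ meets the components other than $L$ in $d(n-1-d)\geq3n-12>2n-4$ nodes, none of which lies on $L$. Both cases contradict Lemma~\ref{sections}~ii).

So every plane curve other than a line has degree at least $n-3$. As $2(n-3)>n$, a plane contains at most one of them. The list of degrees follows from Lemma~\ref{sections}~iii).
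\end{proof}

\subsection{The Fermat septic}

\begin{cor}\label{septic}
The only curves of degree at most $5$ on $X_7$ are its $147$ lines and $343$ smooth plane quartics. In particular, a rational or elliptic curve on $X_7$ which is not a line has degree at least $6$.
\end{cor}

\begin{proof}
Let $2\leq d\leq5$. Since $7$ is prime, Proposition~\ref{elementary} gives $t_1=t_2=t_3=1$. Proposition~\ref{self intersection} and~\eqref{adjunction} then give $2p_a-2\geq3d-d^2/2$, whence $p_a\geq3$. This excludes $d=2,3$. For $d=4,5$ it forces the curve to be planar, by Castelnuovo's bound.

The rest of the plane section has degree $3$ or $2$, so it consists of lines. By Lemma~\ref{sections}~iii), $d=4$ and the plane is one of the $343$ translates of $\sum x_i=0$. Conversely, in each such plane the quartic residual to the three lines contains no line and no conic, so it is irreducible.

In the plane $\sum x_i=0$, the nodes~\eqref{nodes} correspond to four complex numbers of modulus $1$ with sum zero. Such numbers cancel in pairs, so every node lies on one of the three lines. Hence the quartic is smooth.
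\end{proof}

\subsection{The least degree}

\begin{proof}[Proof of Theorem~\ref{least degree}]
For $n\geq9$, Lemma~\ref{cartan} and Proposition~\ref{plane curves} give
\[
\delta(n)\geq\min\{(2n-4)/3,\ n-3\}=(2n-4)/3 .
\]

By Proposition~\ref{plane curves}, the formula for $\delta(n)$ holds whenever $n\geq9$ and every curve of degree less than $n$ is planar. By the Main Theorem, this is the case for $n\geq n_0:=\max\{C_0,9\}$.

Next let $n\geq11$ be prime to $6$, and suppose that $D$ is nonplanar of degree $d\leq n-1$. By Proposition~\ref{elementary}, each $t_j$ is a proper divisor of $n$. Hence $n-t_1-t_2-t_3\geq8$: this number equals $n-3$ when $n$ is prime, and is at least $2n/5\geq10$ otherwise. By~\eqref{castelnuovo}, $-D^2\geq d(n-3)/2$. Proposition~\ref{self intersection} now gives $4d(n-3)\leq2d^2$, so $d\geq2n-6>n-1$, a contradiction.

Finally, $\delta(7)=4$ by Corollary~\ref{septic}. For $n=5$, the plane $\sum x_i=0$ contains exactly three lines, so the residual curve is an irreducible conic and $\delta(5)=2$.
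\end{proof}

\end{document}
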